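\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\up}{\mathbb{C}^+}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PR}{\mathcal{P}(\mathbb{R})}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A formula for the free divisibility indicator and the classification of measures with infinite indicator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arizmendi and Hasebe proved that the Boolean power $\mu^{\uplus t}$ is freely infinitely divisible exactly as long as $t$ does not exceed the free divisibility indicator $\phi(\mu)$. We express $\phi(\mu)$, without moment assumptions, as the decreasing limit of the first zeros of explicit determinants. Their scaling law holds for each of these zeros separately, and we determine when a finite determinant gives the exact value.

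Our main result classifies the measures with $\phi(\mu)=\infty$, that is, those whose Boolean powers are all freely infinitely divisible. Apart from point masses and Cauchy distributions, they are parametrized by a L\'evy--Khintchine type formula for the inverse of the energy function. The whole class is the weak closure of the Boolean and ordinary shifts of the measures $\nu\boxtimes\mathbf{b}_{1/2}$, where $\mathbf{b}_{1/2}$ is the positive Boolean $1/2$-stable law. Point masses and Cauchy distributions are its only members with a finite moment of order $2/3$, and this exponent is optimal. We also identify the measures with infinite multiplicative indicator.
\end{abstract}

\section{Introduction}
Convolution powers behave quite differently in free and in Boolean probability. For a probability measure $\mu$ on $\real$, the Boolean power $\mu^{\uplus t}$ makes sense for all $t\geq0$. The free power $\mu^{\boxplus t}$ is guaranteed only for $t\geq1$, and it exists for all $t>0$ precisely when $\mu$ is freely infinitely divisible. Belinschi and Nica \cite{BN} combined the two powers into a semigroup, and used it to define the free divisibility indicator:
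\[
\B_t(\mu)=\big(\mu^{\boxplus(1+t)}\big)^{\uplus\frac1{1+t}},\qquad
\phi(\mu)=\sup\{t\geq0:\mu\in\B_t(\PR)\}.
\]
Here $\PR$ is the set of probability measures on $\real$. Free infinite divisibility is the condition $\phi(\mu)\geq1$.

The main theorem of Arizmendi and Hasebe \cite[Theorem 3.3 and Corollary 3.4]{AH13} gives
\begin{equation}\label{AH}
\phi(\mu^{\uplus s})=\frac{\phi(\mu)}{s},\qquad
\phi(\mu)=\sup\{t\geq0:\mu^{\uplus t}\text{ is freely infinitely divisible}\}.
\end{equation}
It settled Bo\.zejko's conjecture that Boolean powers with $t\leq1$ preserve free infinite divisibility. However, it does not give the value of $\phi(\mu)$, nor does it say for which measures Bo\.zejko's statement holds for every $t$.

Partial answers to both questions are known. For measures with a finite fourth moment, \cite{AH13} bounds $\phi(\mu)$ by a ratio of Jacobi parameters. For measures with finite variance, Huang \cite{Hu} described $\phi(\mu)$ through the largest semicircular component of an auxiliary measure. Hasebe \cite{Has} proved that the Gaussian and many ultraspherical and Student distributions have indicator $1$. The value $\infty$ is taken by point masses and Cauchy distributions \cite{BN}, and by free and Boolean $1/2$-stable laws \cite{AH13}. In \cite{AH14}, Arizmendi and Hasebe decided which Boolean stable laws have infinite indicator, and found further examples among their continuous Boolean convolutions. The scale mixtures shown to be freely infinitely divisible in \cite{AH16} give more examples, since that family is closed under Boolean powers. As far as we know, no description of the whole class has been given.

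In this paper we answer both questions. Let $H_\mu(z)=F_\mu(z)-z$, where $F_\mu$ is the reciprocal Cauchy transform, and let $z_1,z_2,\dots$ be distinct points accumulating in the upper half-plane. If $\mu$ is not a point mass, Theorem \ref{det} shows that the first zero $t\geq0$ of
\[
\det\left[\frac{H_\mu(z_j)-\overline{H_\mu(z_k)}}{z_j-\overline{z_k}+t\big(H_\mu(z_j)-\overline{H_\mu(z_k)}\big)}\right]_{j,k=1}^n
\]
decreases to $\phi(\mu)$ as $n\to\infty$. Each of these zeros obeys the scaling law in (\ref{AH}).

Our main result, Theorem \ref{main}, says that $\phi(\mu)=\infty$ if and only if $H_\mu$ is constant or is the inverse of a function
\begin{equation}\label{LK}
f(w)=c_0+c_1w-(1+w^2)\left(\gamma+\lambda w+\int_\real\frac{1+xw}{x-w}\,\tau(dx)\right),
\end{equation}
where $c_0,c_1,\gamma\in\real$, $\lambda\geq0$ and $\tau$ is a finite non-negative measure. The parameters are unique, and we determine which ones occur. Theorem \ref{closure} gives the classification a probabilistic form: the measures with infinite indicator are exactly the weak limits of the measures
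\[
\big((\nu\boxtimes\mathbf{b}_{1/2})\uplus\delta_a\big)\boxplus\delta_b,\qquad \nu\in\PR,\ a,b\in\real.
\]
Thus one of the $1/2$-stable examples of \cite{AH13} generates the whole class. We state both theorems for the condition $\phi(\mu)\geq t$ with $0<t\leq\infty$. For finite $t$ they are close to (\ref{AH}) combined with the free L\'evy--Khintchine formula of \cite{BV93}; the essential new case is $t=\infty$.

The classification restricts the tails. If $\phi(\mu)=\infty$ and $\mu$ is neither a point mass nor a Cauchy distribution, then
\[
\lim_{R\to\infty}R^{2/3}\mu(\{|x|>R\})=\frac{3\sqrt3}{2\pi}\,\lambda^{-1/3}\in(0,\infty].
\]
Consequently, apart from the Cauchy distributions, the fourth moment assumed in \cite[Corollary 3.10]{AH13} to obtain $\phi(\mu)<\infty$ can be replaced by the moment of order $2/3$, and by no lower moment.

The method is to study the kernel $(z-\overline w)/(H_\mu(z)-\overline{H_\mu(w)})$, which turns out to be conditionally negative definite exactly when $\phi(\mu)=\infty$. Conditionally definite difference quotients on real intervals were studied by Horn \cite{Horn} and by Bhatia and Sano \cite{BS}, and Lemma \ref{cone} is a half-plane counterpart of results of that kind. Our determinants play the role of the Hankel determinants of free cumulants, a standard test for free infinite divisibility when moments exist \cite{NS,Has,Yu}. Finally, the classification is analogous to Newman's description \cite{New} of the even measures whose Fourier transforms keep only real zeros under every Gaussian weight, although we make no use of that result.

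Section \ref{sec2} collects the facts we need on Pick functions and convolutions. The determinant formula is proved in Section \ref{sec3}. Section \ref{sec4} contains the classification and the tail estimates. In Section \ref{sec5} we treat the multiplicative indicators of \cite{AH13}, for which the corresponding classes are much smaller.

\section{Preliminaries}\label{sec2}
\subsection{Pick functions and kernels}
Let $\up$ be the upper half-plane. A \emph{Pick function} is an analytic map $g:\up\to\up\cup\real$. Unless it is a real constant, it takes values in $\up$. It has a unique representation
\begin{equation}\label{nev}
g(z)=\gamma+\lambda z+\int_\real\frac{1+xz}{x-z}\,\tau(dx),
\end{equation}
with $\gamma\in\real$, $\lambda\geq0$ and $\tau$ finite and non-negative. We call $\lambda$ the \emph{slope} of $g$. It equals $\inf_{\up}\im g(z)/\im z$, and also the nontangential limit of $g(z)/z$ at infinity. Moreover, $g(iy)=O(1/y)$ as $y\to\infty$ if and only if $g(z)=\int(x-z)^{-1}\sigma(dx)$ for a finite non-negative measure $\sigma$. For these facts and for Theorem \ref{NP}, see \cite{Don}.

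For a function $g$ on a subset of $\up$, we put
\[
N_g(z,w)=\frac{g(z)-\overline{g(w)}}{z-\overline w}.
\]
If $g$ is given by (\ref{nev}), then
\begin{equation}\label{gram}
N_g(z,w)=\lambda+\int_\real\frac{(1+x^2)\,\tau(dx)}{(x-z)(x-\overline w)}.
\end{equation}
For a Hermitian kernel $L$, we write $L\succeq0$ if all finite sums $\sum\xi_j\overline{\xi_k}L(z_j,z_k)$ are non-negative. We call $L$ \emph{conditionally negative definite} (c.n.d.) if these sums are non-positive whenever $\sum\xi_j=0$.

\begin{thm}[Nevanlinna--Pick]\label{NP}
Let $(z_j,w_j)_{j\in J}$ be a nonempty family in $\up\times\comp$. There is a Pick function $g$ with $g(z_j)=w_j$ for all $j$ if and only if $(w_j-\overline{w_k})/(z_j-\overline{z_k})\succeq0$ on $J$.
\end{thm}
The nodes need not be assumed distinct. Indeed, if $z_j=z_k$, the corresponding $2\times2$ minor is $-|w_j-w_k|^2/(2\im z_j)^2$, so positivity forces $w_j=w_k$.

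\begin{lem}\label{cnd}
Let $L$ be a Hermitian kernel on a set $E$, and let $z_0\in E$.
\begin{enumerate}[\rm(1)]
\item $L$ is c.n.d.\ if and only if $L(z,z_0)+L(z_0,w)-L(z,w)-L(z_0,z_0)\succeq0$.
\item If $L$ is c.n.d., then $L(z,z)+L(w,w)\leq2\re L(z,w)$.
\item If $L$ is c.n.d.\ and $L(z,z)>0$ for all $z$, then $1/L\succeq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Lemma 3.2.1]{BCR}, and (2) is the case $\xi=(1,-1)$ of the definition. In (3), we have $\re L>0$ by (2), and $e^{-sL}\succeq0$ for $s>0$ by Schoenberg's theorem \cite[Theorem 3.2.2]{BCR}. Hence $1/L=\int_0^\infty e^{-sL}ds\succeq0$.
\end{proof}

\subsection{Additive free and Boolean convolutions}
For $\mu\in\PR$ and $z\in\up$, let
\[
G_\mu(z)=\int_\real\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad H_\mu(z)=F_\mu(z)-z.
\]
Thus $-H_\mu$ is the energy function of \cite{SW}. The map $\mu\mapsto H_\mu$ is a bijection from $\PR$ onto the Pick functions of slope $0$. Weak convergence in $\PR$ corresponds to pointwise, or equivalently locally uniform, convergence of these functions. Real constants correspond to point masses, and non-real constants to Cauchy distributions.

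Boolean convolution and Boolean powers are defined by $H_{\mu\uplus\nu}=H_\mu+H_\nu$ and $H_{\mu^{\uplus t}}=tH_\mu$. The function $F_\mu$ is univalent in truncated cones at infinity, and the Voiculescu transform $\phi_\mu(z)=F_\mu^{-1}(z)-z$ linearizes $\boxplus$ and the free powers in the same way \cite{BV93}. For the two kinds of shifts we write
\begin{equation}\label{shift}
\mu_{a,b}=(\mu\uplus\delta_a)\boxplus\delta_b,\qquad\text{so that}\qquad F_{\mu_{a,b}}(z)=F_\mu(z-b)-a.
\end{equation}

The map $\B_t$ is weakly continuous and preserves compactness of supports, as do the two powers defining it. The next lemma is the integrated form of the complex Burgers equation of \cite{BN}.

\begin{lem}\label{burgers}
Let $\mu,\nu\in\PR$ and $t\geq0$. Then $\mu=\B_t(\nu)$ if and only if
\begin{equation}\label{char}
H_\mu(z)=H_\nu\big(z+tH_\mu(z)\big),\qquad z\in\up.
\end{equation}
\end{lem}
\begin{proof}
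Take $z=iy$ with $y$ large, and put $\zeta_s=z+sH_\mu(z)$. Then $\zeta_s\sim iy$ and $\phi_{\mu^{\uplus s}}(\zeta_s)=-sH_\mu(z)$. By the identity theorem, $\mu^{\uplus(1+t)}=\nu^{\boxplus(1+t)}$ if and only if $\phi_\nu(\zeta_{1+t})=-H_\mu(z)$ for all large $y$. This says that $F_\nu(\zeta_t)=\zeta_{1+t}$, which is (\ref{char}) at $z=iy$. The identity theorem extends it to $\up$.
\end{proof}

\subsection{Multiplicative free convolution}
Let $\real_+=[0,\infty)$ and $\eta_\mu(u)=1-uF_\mu(1/u)$, so that $\eta_\mu(1/z)=-H_\mu(z)/z$. The convolution $\nu\boxtimes\sigma$ is defined for $\nu\in\PR$ and $\sigma\in\mathcal P(\real_+)$, and it is jointly weakly continuous; see \cite[Corollary 5.3.35]{AGZ} or \cite[Corollary 1.2]{AHK}. If both measures have compact support and nonzero mean, then the transform $\Sigma_\nu(u)=\eta_\nu^{-1}(u)/u$ satisfies \cite{Voi}
\begin{equation}\label{sigma}
\Sigma_{\nu\boxtimes\sigma}=\Sigma_\nu\Sigma_\sigma\quad\text{near }0.
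\end{equation}

Let $\boldsymbol\pi$ be the standard free Poisson law. For $0<t<\infty$, let $\m_t$ be the image of $\boldsymbol\pi^{\uplus1/t}$ under $x\mapsto t^2x$. It is compactly supported in $\real_+$, and
\[
\eta_{\m_t}(u)=\frac{t^{-1}-\sqrt{t^{-2}-4u}}2,\qquad\Sigma_{\m_t}(u)=\frac1t-u.
\]
As $t\to\infty$, it converges weakly to the positive Boolean $1/2$-stable law
\[
\m_\infty=\mathbf b_{1/2}=\frac{1_{(0,\infty)}(x)\,dx}{\pi\sqrt x\,(1+x)},\qquad H_{\mathbf b_{1/2}}(z)=i\sqrt z.
\]

\section{On the value of the free divisibility indicator}\label{sec3}
For $\mu\in\PR$ and $0\leq t<\infty$, we write $N_\mu=N_{H_\mu}$ and
\begin{equation}\label{Pt}
P_t^\mu(z,w)=\frac{N_\mu(z,w)}{1+tN_\mu(z,w)}
=\frac{H_\mu(z)-\overline{H_\mu(w)}}{F_{\mu^{\uplus t}}(z)-\overline{F_{\mu^{\uplus t}}(w)}}.
\end{equation}
The denominators do not vanish. We omit the superscript when the measure is clear.

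\subsection{On Pick matrices}
We first show that positivity of $P_t$ propagates to smaller times, and becomes strict.

\begin{lem}\label{mono}
Suppose that $\mu$ is not a point mass, that $z_1,\dots,z_n\in\up$ are distinct and that $0\leq s<t$. If the matrix $[P_t(z_j,z_k)]$ is positive semidefinite, then $[P_s(z_j,z_k)]$ is positive definite.
\end{lem}
\begin{proof}
Write $P_t(z_j,z_k)=\langle v_j,v_k\rangle$ with $v_j\in\comp^n$. Since $N_\mu(z_j,z_j)>0$, we have $0<\|v_j\|^2<1/t$. The identity $P_s=P_t/(1-(t-s)P_t)$ therefore gives
\begin{equation}\label{series}
P_s(z_j,z_k)=\sum_{m\geq1}(t-s)^{m-1}\langle v_j^{\otimes m},v_k^{\otimes m}\rangle.
\end{equation}
The vectors $v_j$ are distinct. Indeed, if $v_j=v_k$, then (\ref{series}) with $s=0$ shows that $N_\mu$ is constant on $\{z_j,z_k\}^2$. By (\ref{gram}), the functions $(x-z_j)^{-1}$ and $(x-z_k)^{-1}$ then agree almost everywhere for a nonzero measure, so $j=k$.

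By (\ref{series}), the sum $\sum\xi_j\overline{\xi_k}P_s(z_j,z_k)$ is non-negative, and it vanishes only if $\sum_j\xi_jv_j^{\otimes m}=0$ for all $m\geq1$. In that case choose a linear functional $\ell$ for which the numbers $\ell(v_j)$ are distinct and nonzero. Then $\sum_j\xi_j\ell(v_j)^m=0$ for all $m\geq1$, and Vandermonde's determinant gives $\xi=0$.
\end{proof}

\begin{prop}\label{pick}
Let $\mu\in\PR$ and $0\leq t<\infty$, and let $E\subset\up$ have an accumulation point in $\up$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\phi(\mu)\geq t$;
\item $\mu\in\B_t(\PR)$;
\item $P_t^\mu\succeq0$ on $E$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\zeta(z)=z+tH_\mu(z)$. If $\mu=\B_t(\nu)$, then Lemma \ref{burgers} gives
\begin{equation}\label{pull}
P_t^\mu(z,w)=N_\nu(\zeta(z),\zeta(w)),
\end{equation}
and (3) follows. Conversely, assume (3). By (\ref{Pt}) and Theorem \ref{NP}, there is a Pick function $g$ with $g\circ\zeta=H_\mu$ on $E$, and hence on $\up$. Its slope is $0$, because $\zeta(iy)\sim iy$ and $H_\mu(iy)=o(y)$. So $g=H_\nu$ for some $\nu$, and $\mu=\B_t(\nu)$.

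The set of $t$ satisfying (3) is closed and contains $0$. It is an interval by Lemma \ref{mono}; for a point mass it is $[0,\infty)$, since $P_t=0$. As (2) and (3) are equivalent, its supremum is $\phi(\mu)$. This gives the equivalence with (1).
\end{proof}

Two known facts \cite{AH13,Hu} can be read off from condition (3), and we use them later. First, $\phi(\mu_{a,b})=\phi(\mu)$. Second, the set $\{\mu:\phi(\mu)\geq t\}$ is weakly closed for each $t\leq\infty$.

\subsection{On determinants and free Meixner laws}
Fix distinct points $z_1,z_2,\ldots\in\up$ with an accumulation point in $\up$. We define
\[
\Delta_n^\mu(t)=\det\big[P_t^\mu(z_j,z_k)\big]_{j,k=1}^n,\qquad
\phi^{(n)}(\mu)=\inf\{t\geq0:\Delta_n^\mu(t)=0\},
\]
with $\inf\emptyset=\infty$. The function $\Delta_n^\mu$ is rational in $t$, and it involves only $n$ values of $G_\mu$.

\begin{thm}\label{det}
Suppose that $\mu\in\PR$ is not a point mass.
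\begin{enumerate}[\rm(1)]
\item The sequence $\phi^{(n)}(\mu)$ is non-increasing and converges to $\phi(\mu)$.
\item $\phi^{(n)}(\mu^{\uplus s})=\phi^{(n)}(\mu)/s$ for all $n\geq1$ and $s>0$.
\item $\phi^{(n)}(\mu)=\phi(\mu)<\infty$ if and only if $\mu=\B_t(\nu)$ for some $t\geq0$ and some $\nu$ supported on at most $n$ points. In this case $\phi(\mu)=t$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $I_n$ be the set of $t\geq0$ for which $P_t\succeq0$ on $\{z_1,\dots,z_n\}$, and let $t_n=\sup I_n$. By Lemma \ref{mono}, $I_n$ is a closed interval containing $0$, and $\Delta_n^\mu>0$ on $[0,t_n)$. If $t_n<\infty$, then $\Delta_n^\mu(t_n)=0$, since otherwise the matrix would stay positive definite beyond $t_n$. Hence $t_n=\phi^{(n)}(\mu)$. The intervals $I_n$ decrease, and by Proposition \ref{pick} their intersection has supremum $\phi(\mu)$.

(2) This follows from $P_t^{\mu^{\uplus s}}=sP^\mu_{st}$.

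(3) Suppose that $\mu=\B_t(\nu)$. The points $\zeta_j=z_j+tH_\mu(z_j)$ are distinct, since $z_j=\zeta_j-tH_\nu(\zeta_j)$. Let $\tau$ be the measure in the representation (\ref{nev}) of $H_\nu$. By (\ref{pull}) and (\ref{gram}), $\Delta_n^\mu(t)$ is the Gram determinant of the functions $(x-\zeta_j)^{-1}$ in $L^2((1+x^2)\tau)$. Their nontrivial linear combinations are the functions $p(x)/\prod_j(x-\zeta_j)$, where $p$ is a nonzero polynomial of degree less than $n$. Thus $\Delta_n^\mu(t)=0$ if and only if $\tau$ is supported on at most $n-1$ points. This means that $F_\nu$ is a real rational function of degree at most $n$, or equivalently that $\nu$ is supported on at most $n$ points.

If $\nu$ has such a support, we get $\phi^{(n)}(\mu)\leq t\leq\phi(\mu)$, and (1) forces equality. Conversely, if $t=\phi^{(n)}(\mu)=\phi(\mu)$ is finite, then $\mu\in\B_t(\PR)$ and $\Delta^\mu_n(t)=0$, so the same criterion applies.
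\end{proof}

Parts (1) and (2) contain the scaling law in (\ref{AH}), which has not been used above. The case $n=2$ gives a version of the Jacobi parameter bound of \cite{AH13} that needs no moments.

\begin{cor}
Suppose that $\mu$ is not a point mass, and put $L=1/N_\mu$. For all $z,w\in\up$ for which the denominator is positive,
\[
\phi(\mu)\leq\frac{|L(z,w)|^2-L(z,z)L(w,w)}{L(z,z)+L(w,w)-2\re L(z,w)}.
\]
Equality holds if and only if $\mu$ is a free Meixner distribution.
\end{cor}
\begin{proof}
Take $z_1=z$ and $z_2=w$. Since $P_t=1/(L+t)$, the equation $\Delta_2^\mu(t)=0$ reads $|L(z,w)+t|^2=(L(z,z)+t)(L(w,w)+t)$. Its only solution is the displayed quotient, which is non-negative because $N_\mu\succeq0$. The nondegenerate free Meixner laws are exactly the measures $\B_t(\nu)$ with $\nu$ supported on two points; see \cite[Theorem 3.13]{AH13} and its proof. Now apply Theorem \ref{det}.
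\end{proof}

\section{On measures with infinite indicator}\label{sec4}
\subsection{On a cone of analytic functions}
Let $\mathcal C$ be the convex cone of analytic functions $f:\up\to\comp$ for which $N_f$ is c.n.d. We describe its elements by the formula
\begin{equation}\label{form}
f(w)=c_0+c_1w-(w-w_0)(w-\overline{w_0})\,q(w),\qquad c_0,c_1\in\real.
\end{equation}

\begin{lem}\label{cone}
\begin{enumerate}[\rm(1)]
\item If $w_0\in\up\cup\real$ and $q$ is a Pick function, then (\ref{form}) defines an element of $\mathcal C$.
\item Let $f$ be analytic on an open set $V\subset\up$, let $N_f$ be c.n.d.\ on $V$, and let $w_0\in V$. Then (\ref{form}) holds on $V$ with a Pick function $q$, and $c_0,c_1$ are determined by $c_0+c_1w_0=f(w_0)$. In particular, $f$ extends to an element of $\mathcal C$.
\end{enumerate}
\end{lem}
\begin{proof}
Whenever (\ref{form}) holds, we have
\begin{equation}\label{ident}
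N_f(w,v)=c_1-r(w)-\overline{r(v)}-(w-w_0)\overline{(v-w_0)}\,N_q(w,v),
\end{equation}
where $r(w)=(w-w_0)q(w)$. To check this, multiply by $w-\overline v$ and compare the coefficients of $q(w)$ and $\overline{q(v)}$. The first three terms contribute nothing to sums with $\sum\xi_j=0$, so (1) follows.

In (2), choose $c_0,c_1$ as stated and define an analytic function $q$ on $V$ by (\ref{form}). Since $r(w_0)=0$, (\ref{ident}) gives
\[
N_f(w,w_0)+N_f(w_0,v)-N_f(w,v)-N_f(w_0,w_0)=(w-w_0)\overline{(v-w_0)}\,N_q(w,v).
\]
By Lemma \ref{cnd}(1), $N_q\succeq0$ on $V\setminus\{w_0\}$. Theorem \ref{NP} extends $q$ to a Pick function.
\end{proof}

For $f\in\mathcal C$, we put
\[
\Omega_f=\{w\in\up:\im f(w)>0\},\qquad T(f)=\sup_{w\in\up}\frac{\im f(w)}{\im w}.
\]

\begin{prop}\label{inv}
Let $f\in\mathcal C$ and $T(f)>0$.
\begin{enumerate}[\rm(1)]
\item $f$ maps $\Omega_f$ bijectively onto $\up$. The inverse $k_f$ is a Pick function of slope $1/T(f)$.
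\item $\re k_f'>0$ on $\up$.
\item If $f_n\in\mathcal C$ and $f_n\to f$ locally uniformly, then $T(f_n)>0$ for large $n$, and $k_{f_n}\to k_f$ pointwise.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On the nonempty open set $\Omega_f$, the kernel $N_f$ has positive diagonal. Lemma \ref{cnd}(3) gives
\[
\frac{w-\overline v}{f(w)-\overline{f(v)}}\succeq0\quad\text{on }\Omega_f.
\]
Theorem \ref{NP}, applied to the pairs $(f(w),w)$, yields a Pick function $k$ with $k(f(w))=w$ on $\Omega_f$. In particular, $k$ is nonconstant, $f$ is injective on $\Omega_f$, and $f(\Omega_f)$ is open. The identity $f(k(z))=z$ holds on $f(\Omega_f)$, and hence on $\up$. It follows that $k(\up)=\Omega_f$ and that $k$ is the required inverse. Its slope is $\inf_{\Omega_f}\im w/\im f(w)=1/T(f)$.

(2) Use (\ref{form}) with $w_0\in\Omega_f$. Then $c_1=\im f(w_0)/\im w_0>0$, and
\[
\re f'(w_0)=c_1+2\im w_0\,\im q(w_0)>0.
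\]
Since $k_f'=1/(f'\circ k_f)$, the claim follows.

(3) Fix $z\in\up$. By Hurwitz's theorem, for large $n$ there are points $w_n\to k_f(z)$ with $f_n(w_n)=z$. They lie in $\Omega_{f_n}$, so $T(f_n)>0$ and $w_n=k_{f_n}(z)$.
\end{proof}

\subsection{On a L\'evy--Khintchine representation}
From now on $0<t\leq\infty$ and $\eps=1/t$, with $1/\infty=0$.

\begin{thm}\label{main}
Let $\mu\in\PR$ and $k(z)=H_\mu(z)+\eps z$. If $t=\infty$, assume that $\mu$ is neither a point mass nor a Cauchy distribution. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\phi(\mu)\geq t$.
\item The kernel $1/(\eps+N_\mu)$ is c.n.d.\ on $\up$.
\item There are $c_0,c_1\in\real$ and a Pick function $q$ such that
\[
f(w)=c_0+c_1w-(1+w^2)q(w)
\]
satisfies $f(k(z))=z$ for all $z\in\up$.
\end{enumerate}
The map $\mu\mapsto f$ is a bijection from these measures onto $\{f\in\mathcal C:T(f)=t\}$. For $t=\infty$, the map $\mu\mapsto(c_0,c_1,q)$ is a bijection onto the triples in which $-q$ is not the Cauchy transform of a finite non-negative measure, the zero measure included.
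\end{thm}
\begin{proof}
In all cases $k$ is a nonconstant Pick function, so $N_k=\eps+N_\mu$ has no zeros.

(1)$\Leftrightarrow$(2) for $t<\infty$. We have $1/(\eps+N_\mu)=t-t^2P_t$. So (1) implies (2) by Proposition \ref{pick}. Conversely, (2) says that $-P_t$ is c.n.d., and Lemma \ref{cnd}(1) gives
\[
P_t(z,w)-P_t(z,iy)-P_t(iy,w)+P_t(iy,iy)\succeq0.
\]
As $y\to\infty$, the last three terms tend to $0$, because $H_\mu(iy)=o(y)$. Hence $P_t\succeq0$, which is (1).

(1)$\Leftrightarrow$(2) for $t=\infty$. If $\phi(\mu)=\infty$, then $1/(s^{-1}+N_\mu)$ is c.n.d.\ for every $s>0$, and so is its limit $1/N_\mu$. Conversely, if $1/N_\mu$ is c.n.d., then for each $s\geq0$ the kernel $s+1/N_\mu$ is c.n.d.\ with positive diagonal. Its reciprocal is $P_s$. Lemma \ref{cnd}(3) and Proposition \ref{pick} give $\phi(\mu)\geq s$.

(2)$\Rightarrow$(3). Choose a disc $U\subset\up$ on which $k$ is injective, and let $f$ be the inverse of $k|_U$. Then
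\begin{equation}\label{recip}
N_f(k(z),k(w))=\frac1{\eps+N_\mu(z,w)}
\end{equation}
for $z,w\in U$, so $N_f$ is c.n.d.\ on $k(U)$. By Lemma \ref{cone}(2), $f$ extends to an element of $\mathcal C$, and $f(k(z))=z$ holds on $\up$ by the identity theorem. A second application of that lemma, with $V=\up$ and $w_0=i$, gives the stated form.

(3)$\Rightarrow$(2). Here $f\in\mathcal C$ by Lemma \ref{cone}(1), and (\ref{recip}) holds on all of $\up$.

We turn to the bijections. In (3), the function $f$ is determined by $\mu$, since $k(\up)$ is open. Moreover $k=k_f$, so $T(f)=t$ by Proposition \ref{inv}. Conversely, if $f\in\mathcal C$ and $T(f)=t$, then $k_f$ is nonconstant and has slope $\eps$. Hence $k_f(z)-\eps z=H_\mu(z)$ for a unique $\mu$, and this $\mu$ satisfies (3).

The triple is determined by $f$, because $f(i)=c_0+ic_1$. It remains to decide when $T(f)$ is finite. If it is, then $T(f)w-f(w)$ is a Pick function. Thus $f(iy)=O(y)$ and $q(iy)=O(1/y)$, so $q(w)=\int(x-w)^{-1}\sigma(dx)$ for a finite non-negative $\sigma$. Conversely, for such $q$,
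\[
f(w)=c_0+\big(c_1+\sigma(\real)\big)w-\int_\real\frac{1+xw}{x-w}\,\sigma(dx),
\]
and so $T(f)\leq c_1+\sigma(\real)<\infty$.
\end{proof}

\begin{rem}
Point masses and Cauchy distributions have infinite indicator, since Lemma \ref{burgers} shows that they are fixed by every $\B_s$. Writing $q$ in the form (\ref{nev}), we obtain the classification (\ref{LK}). In the coordinate $f$ for $t=\infty$, the Boolean power $\mu^{\uplus s}$ corresponds to $f(w/s)$, and by (\ref{char}) the measure $\B_s(\mu)$ corresponds to $f(w)-sw$. The Belinschi--Nica semigroup therefore acts by translating $c_1$ alone.
\end{rem}

\subsection{On the Boolean $1/2$-stable law}
We now show that the choice $w_0=0$ in (\ref{form}) corresponds to free multiplication by $\m_t$.

\begin{lem}\label{mult}
Let $\nu\in\PR$, and suppose that $g(w)=H_\nu(w)+\eps w$ is not identically zero. Then $f(w)=w^2/g(w)$ belongs to $\mathcal C$, satisfies $T(f)>0$, and
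\[
k_f(z)=H_{\nu\boxtimes\m_t}(z)+\eps z.
\]
\end{lem}
\begin{proof}
The function $q=-1/g$ is a Pick function, so $f=-w^2q\in\mathcal C$ by Lemma \ref{cone}(1). If $q$ is not a real constant, then $\im f(i)=\im q(i)>0$. Otherwise $f$ is a nonzero real multiple of $w^2$. In both cases $T(f)>0$.

Assume first that $t<\infty$ and that $\nu$ has compact support and nonzero mean. Put $\mu=\nu\boxtimes\m_t$ and $k(z)=H_\mu(z)+\eps z$. By (\ref{sigma}), we have $\eta_\mu^{-1}(v)=(\eps-v)\eta_\nu^{-1}(v)$ near $0$, that is,
\[
\eta_\mu(u)=\eta_\nu\left(\frac u{\eps-\eta_\mu(u)}\right).
\]
For $u=1/z$, with $z\in\up$ large, this reads $H_\mu(z)/z=H_\nu(k(z))/k(z)$. Adding $\eps$ to both sides gives $k(z)/z=g(k(z))/k(z)$, or $f(k(z))=z$. Hence $k=k_f$.

In general, take finite $t_n\to t$ and compactly supported $\nu_n\to\nu$ with nonzero means. Since $g$ has no zeros, the corresponding functions $f_n$ converge to $f$ locally uniformly. The formula follows from Proposition \ref{inv}(3) and the weak continuity of $\boxtimes$.
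\end{proof}

It is well known that $\nu\boxtimes\boldsymbol\pi$ is a compound free Poisson law \cite{NS}, and this fact was used in \cite{AH16} to prove free infinite divisibility of mixtures of Boolean stable laws. The main point of the next result is the converse, that every measure satisfying (2) has a factor $\m_t$.

\begin{prop}\label{factor}
For $\mu\in\PR$ and $0<t\leq\infty$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\mu=\nu\boxtimes\m_t$ for some $\nu\in\PR$;
\item $\phi(\mu)\geq t$, and $F_\mu(iy)\to0$ as $y\downarrow0$.
\end{enumerate}
\end{prop}
\begin{proof}
Both statements hold for $\mu=\delta_0$, so we exclude this case. Put $k(z)=H_\mu(z)+\eps z$ and $w_y=k(iy)$. The condition $F_\mu(iy)\to0$ is equivalent to $w_y\to0$.

(1)$\Rightarrow$(2). Here $\nu\neq\delta_0$, so Lemma \ref{mult} applies, and Theorem \ref{main} gives $\phi(\mu)\geq t$. With $g$ as in that lemma, we have $w_y^2=iy\,g(w_y)$. Since $\im g\geq0$, this forces $\arg w_y\in[\pi/4,3\pi/4]$. In that sector, (\ref{nev}) gives $|g(w)|\leq C(|w|+|w|^{-1})$. Therefore $|w_y|^3\leq Cy(1+|w_y|^2)$, and $w_y\to0$ as $y\downarrow0$.

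(2)$\Rightarrow$(1). The function $k$ is nonconstant, since otherwise $k=0$ and $\mu=\delta_0$. Let $f\in\mathcal C$ be given by Theorem \ref{main}. We have $f(w_y)=iy$, so Lemma \ref{cone}(2) with $w_0=w_y$ shows that
\[
q_y(w)=\frac{\beta_y(w-\re w_y)-f(w)}{(w-w_y)(w-\overline{w_y})},\qquad\beta_y=\frac y{\im w_y},
\]
is a Pick function. By (\ref{gram}), $\im k(iy)/y$ is non-increasing in $y$. Hence $\beta_y$ tends to a finite limit $\beta\geq0$ as $y\downarrow0$. Passing to the limit, we see that $(\beta w-f(w))/w^2$ is a Pick function.

Adding the Pick function $-\beta/w$, we find that $-f(w)/w^2$ is a Pick function. It is not identically zero, so $w^2/f(w)$ is a nonzero Pick function too. Write it as $H_\nu(w)+\eps'w$, with $\nu\in\PR$ and $\eps'\geq0$. Lemma \ref{mult}, applied with $t'=1/\eps'$, gives
\[
H_\mu(z)+\eps z=k_f(z)=H_{\nu\boxtimes\m_{t'}}(z)+\eps'z.
\]
Comparing slopes, we get $t'=t$, and then $\mu=\nu\boxtimes\m_t$.
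\end{proof}

\begin{thm}\label{closure}
Let $0<t\leq\infty$, and put
\[
\mathcal A_t=\big\{\big((\nu\boxtimes\m_t)\uplus\delta_a\big)\boxplus\delta_b:\ \nu\in\PR,\ a,b\in\real\big\}.
\]
Then $\phi(\mu)\geq t$ if and only if $\mu$ lies in the weak closure of $\mathcal A_t$. If the support of $\mu$ is not all of $\real$, then $\phi(\mu)\geq t$ if and only if $\mu\in\mathcal A_t$.
\end{thm}
\begin{proof}
The set $\{\phi\geq t\}$ is weakly closed and invariant under the shifts (\ref{shift}). By Proposition \ref{factor}, it contains the closure of $\mathcal A_t$. The same proposition and (\ref{shift}) give the following criterion.
\begin{itemize}
\item[($*$)] If $\phi(\mu)\geq t$ and, for some $b\in\real$, $F_\mu(b+iy)$ has a finite real limit as $y\downarrow0$, then $\mu\in\mathcal A_t$.
\end{itemize}
On an open interval outside the support, $G_\mu$ is real and strictly decreasing, so it is nonzero at some point $b$. Thus ($*$) proves the last assertion.

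Now let $\phi(\mu)\geq t$. If $t<\infty$, write $\mu=\B_t(\sigma)$ and approximate $\sigma$ by compactly supported measures $\sigma_n$. The measures $\B_t(\sigma_n)$ have compact support and indicator at least $t$. They therefore belong to $\mathcal A_t$, and they converge to $\mu$.

Let $t=\infty$. Point masses belong to $\mathcal A_\infty$, with $\nu=\delta_0$. A Cauchy distribution has $H_\mu=c+id$ with $d>0$. It is the limit of the measures with $H(z)=c+i\sqrt{d^2+z/n}$, which are shifts of $\delta_{1/n}\boxtimes\mathbf b_{1/2}$.

In the remaining case, let $(c_0,c_1,q)$ be the triple of $\mu$. The function $q$ is a locally uniform limit of Pick functions
\[
q_n(w)=\gamma_n+\sum_{j=1}^{J_n}\frac{p_{nj}}{x_{nj}-w},\qquad\gamma_n\in\real\setminus\{0\},\quad p_{nj}\geq0,\quad x_{nj}\in\real.
\]
To obtain them, approximate $\tau$ in (\ref{nev}) by finitely supported measures, replace the term $\lambda w$ by $\lambda(1+nw)/(n-w)$, and perturb the constant if necessary. By Theorem \ref{main}, the triple $(c_0,c_1,q_n)$ defines a function $f_n$ and a measure $\mu_n$ with $\phi(\mu_n)=\infty$. Proposition \ref{inv}(3) gives $\mu_n\to\mu$.

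The function $f_n$ is real rational, and $f_n(w)\sim-\gamma_nw^2$ at infinity. So there is a real point $x$, not a pole, with $f_n'(x)>0$. Put $b=f_n(x)$. For small $y>0$, the local inverse of $f_n$ at $x$ sends $b+iy$ to a point of $\up$, and this point must be $H_{\mu_n}(b+iy)$ by Proposition \ref{inv}(1). Hence $F_{\mu_n}(b+iy)\to b+x$, and $\mu_n\in\mathcal A_\infty$ by ($*$).
\end{proof}

\begin{exa}\label{stable}
Consider the Boolean stable law with $H_\mu(z)=e^{i\pi\rho\alpha}z^{1-\alpha}$, where $0<\alpha<1$ and $0\leq\rho\leq1$. Put $r=\alpha/(1-\alpha)$. The inverse of $H_\mu$ extends to $\up$ as $f(w)=e^{-i\pi\rho r}w^{1+r}$, and $F_\mu(iy)\to0$ as $y\downarrow0$. By Theorem \ref{main}, Lemma \ref{cone}(1) and the proof of Proposition \ref{factor}, we have $\phi(\mu)=\infty$ if and only if
\[
w^2/f(w)=e^{i\pi\rho r}w^{1-r}
\]
is a Pick function. As $\arg w$ runs over $[0,\pi]$, the argument of this function moves linearly from $\pi\rho r$ to $\pi-\pi(1-\rho)r$, passing through $\pi\rho$. The condition is therefore
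\[
\max\{\rho,1-\rho\}\leq\frac1\alpha-1.
\]
This recovers the case $\alpha<1$ of \cite[Theorem 1.1]{AH14}. The extreme case $(\alpha,\rho)=(2/3,1/2)$ has $f(w)=-w^3$ and $q(w)=w$.
\end{exa}

\subsection{On tails and moments}
The exponents $2/3$ and $1/2$ occur in Example \ref{stable} as the thresholds for symmetric and for one-sided stable laws. We show that they are thresholds for all measures.

\begin{thm}\label{tail}
Suppose that $\phi(\mu)=\infty$, and that $\mu$ is neither a point mass nor a Cauchy distribution. Let $\lambda\geq0$ be the slope of the function $q$ in Theorem \ref{main}.
\begin{enumerate}[\rm(1)]
\item With the convention $0^{-1/3}=\infty$,
\[
\lim_{R\to\infty}R^{2/3}\mu(\{|x|>R\})=\frac{3\sqrt3}{2\pi}\,\lambda^{-1/3}.
\]
\item If $\mu$ is supported on a half-line, then $\liminf_{R\to\infty}R^{1/2}\mu(\{|x|>R\})>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $H=H_\mu=k_f$. The kernel $1/N_\mu$ is c.n.d.\ with positive diagonal, so Lemma \ref{cnd}(2) gives
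\begin{equation}\label{two}
\frac{\im z}{\im H(z)}\leq2\re\frac{z-\overline w}{H(z)-\overline{H(w)}},\qquad z,w\in\up.
\end{equation}

(1) The function $v(y)=\im H(iy)$ is increasing, by Proposition \ref{inv}(2). Taking $z=iy$ and $w=i$ in (\ref{two}), we get
\begin{equation}\label{sector}
\big|H(iy)-\overline{H(i)}\big|^2\leq2\Big(1+\frac1y\Big)v(y)\big(v(y)+v(1)\big).
\end{equation}
If $v$ were bounded, then $H(iy)$ would stay in a compact subset of $\up$ for $y\geq1$. This contradicts $f(H(iy))=iy$. So $v(y)\to\infty$, and (\ref{sector}) gives $|H(iy)|\leq(\sqrt2+o(1))v(y)$. Thus $H(iy)\to\infty$ nontangentially, and consequently
\[
\frac{iy}{H(iy)^3}=\frac{f(H(iy))}{H(iy)^3}\longrightarrow-\lambda.
\]
If $\lambda=0$, it follows that $v(y)/y^{1/3}\to\infty$. If $\lambda>0$, then $H(iy)^3\sim-iy/\lambda$. Since $i$ is the only cube root of $-i$ in the closed upper half-plane, we get $v(y)\sim(y/\lambda)^{1/3}$.

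In both cases, the estimates $|H(iy)|=O(v(y))$ and $H(iy)=o(y)$ yield
\begin{equation}\label{S}
S(y):=\int_\real\frac{x^2}{x^2+y^2}\,\mu(dx)=\re\frac{H(iy)}{iy+H(iy)}\sim\frac{v(y)}y.
\end{equation}

Suppose that $\lambda=0$. For $|x|\leq y$ we have $\frac{x^2}{x^2+16y^2}\leq\frac18\frac{x^2}{x^2+y^2}$. Since $v(4y)\geq v(y)$,
\[
\mu(\{|x|>y\})\geq S(4y)-\frac18S(y)\geq\Big(\frac18-o(1)\Big)\frac{v(y)}y.
\]
Hence $y^{2/3}\mu(\{|x|>y\})\to\infty$.

Suppose that $\lambda>0$, and put $m(s)=\mu(\{x^2>s\})$. By Fubini's theorem and (\ref{S}),
\[
\int_0^\infty\frac{m(s)\,ds}{(s+Y)^2}=\frac{S(\sqrt Y)}Y\sim\lambda^{-1/3}Y^{-4/3},\qquad Y\to\infty.
\]
We use Karamata's theorem for Stieltjes transforms and the monotone density theorem \cite[Theorems 1.7.4 and 1.7.2]{BGT}. For monotone $m\geq0$ and $0<p<1$, they show that if the integral is asymptotic to $cY^{-1-p}$, then $m(s)\sim cs^{-p}/(\Gamma(1+p)\Gamma(1-p))$. The assertion follows with $p=1/3$, because $\Gamma(4/3)\Gamma(2/3)=2\pi/(3\sqrt3)$.

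(2) Shifts preserve $\phi$, and so does the reflection $x\mapsto-x$, which commutes with $\B_s$. We may therefore assume that $\mu$ is supported on $\real_+$. Then $H$ extends analytically across $(-\infty,0)$, where it is real and $H'>0$. Also $H(-x)=o(x)$ as $x\to\infty$.

For $x>1$, put $\kappa(x)=H(-1)-H(-x)>0$. Letting $z\to-x$ and $w\to-1$ in (\ref{two}), we obtain $1/\kappa'(x)\leq2(x-1)/\kappa(x)$. Thus $\kappa(x)/\sqrt{x-1}$ is non-decreasing. In particular, $\kappa(16x)\geq4\kappa(x)$, and $\kappa(x)\geq\kappa(2)\sqrt{x-1}$ for $x\geq2$. Moreover,
\[
\widetilde S(x):=\int_{\real_+}\frac s{s+x}\,\mu(ds)=\frac{H(-x)}{H(-x)-x}\sim\frac{\kappa(x)}x.
\]
Since $\frac s{s+16x}\leq\frac18\frac s{s+x}$ for $0\leq s\leq x$, we conclude that
\[
\mu((x,\infty))\geq\widetilde S(16x)-\frac18\widetilde S(x)\geq\Big(\frac18-o(1)\Big)\frac{\kappa(x)}x.
\]
The lower bound for $\kappa$ completes the proof.
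\end{proof}

\begin{cor}
Suppose that $\mu$ is neither a point mass nor a Cauchy distribution, and that $\int|x|^{2/3}\mu(dx)<\infty$. Then $\phi(\mu)<\infty$, so $\mu^{\uplus t}$ fails to be freely infinitely divisible for all large $t$. For measures on a half-line, a finite moment of order $1/2$ suffices. Neither exponent can be lowered.
\end{cor}
\begin{proof}
A finite moment of order $p$ implies $R^p\mu(\{|x|>R\})\to0$, so Theorem \ref{tail} and (\ref{AH}) give the first two assertions. By Example \ref{stable}, the symmetric Boolean $2/3$-stable law and $\mathbf b_{1/2}$ have infinite indicator. They have finite moments of all positive orders below $2/3$ and $1/2$, respectively.
\end{proof}

\section{Infinite indicators for multiplicative convolutions}\label{sec5}
Multiplicative indicators $\theta(\mu)$, on the unit circle and on $\real_+$, were introduced in \cite[Section 4]{AH13}. For them the classification is elementary, and we include it to complete the picture.

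On the unit circle, $\theta$ is defined for the Haar measure, where it is infinite, and for the measures with $\eta_\mu(z)=ze^{-u(z)}$, where $u$ is analytic in the unit disc and $\re u\geq0$. The multiplicative Boolean powers $\mu_t$ are given by $\eta_{\mu_t}(z)=ze^{-tu(z)}$. It is proved in \cite{AH13} that $\theta(\mu)$ is the supremum of those $t$ for which $\mu_t$ is $\boxtimes$-infinitely divisible. By \cite{BV92}, the latter property means that $\Sigma_{\mu_t}$ is the exponential of an analytic function with non-negative real part in the disc.

On $\real_+$, $\theta(\mu)$ is the supremum of those $t$ for which $\mu=\mathbb M_t(\nu)$ for some $\nu\in\mathcal P(\real_+)$. Here $\mathbb M_t(\delta_0)=\delta_0$, and otherwise
\begin{equation}\label{M}
\frac{\eta_{\mathbb M_t(\nu)}(z)}z=\left(\frac{\eta_{\nu^{\boxtimes(1+t)}}(z)}z\right)^{1/(1+t)}.
\end{equation}

\begin{prop}
\begin{enumerate}[\rm(1)]
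\item On the unit circle, if $u(z)=u_0+u_nz^n+O(z^{n+1})$ with $n\geq1$ and $u_n\neq0$, then
\[
\theta(\mu)\leq\frac1{n\re u_0}\log\frac{2\re u_0}{|u_n|}.
\]
Hence $\theta(\mu)=\infty$ exactly for point masses, Poisson kernels and the Haar measure.
\item On $\real_+$, $\theta(\mu)=\infty$ exactly for point masses.
\end{enumerate}
\end{prop}
\begin{proof}
(1) As $u$ is nonconstant, $\re u_0>0$. Let $\mu_t$ be $\boxtimes$-infinitely divisible with $t>0$, and write $\Sigma_{\mu_t}=e^{tg}$ with $\re g\geq0$. We have $\Sigma_{\mu_t}(\eta_{\mu_t}(z))=e^{tu(z)}$. After adding an imaginary constant to $g$, this becomes $g(ze^{-tu(z)})=u(z)$, so
\[
g(z)=u_0+u_ne^{ntu_0}z^n+O(z^{n+1}).
\]
Carath\'eodory's coefficient inequality gives $|u_n|e^{nt\re u_0}\leq2\re u_0$, which proves the bound. Constant functions $u$ correspond to point masses and Poisson kernels. For these, $\Sigma_{\mu_t}=e^{tu}$, so every $\mu_t$ is $\boxtimes$-infinitely divisible.

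(2) Point masses are fixed by $\mathbb M_t$. Conversely, every $\sigma\in\mathcal P(\real_+)\setminus\{\delta_0\}$ satisfies $0\leq\arg(\eta_\sigma(z)/z)<\pi$ on $\up$; see \cite[Proposition 2.2]{AH13}. If $\mu\neq\delta_0$ and $\theta(\mu)=\infty$, then (\ref{M}) gives $0\leq\arg(\eta_\mu(z)/z)<\pi/(1+t)$ for arbitrarily large $t$. Thus $\eta_\mu(z)/z$ is real on $\up$, hence constant, and $\mu$ is a point mass.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge Univ. Press, 2010.
\bibitem{AH13} O. Arizmendi and T. Hasebe, Semigroups related to additive and multiplicative, free and Boolean convolutions, Studia Math. 215 (2013), 157--185; arXiv:1105.3344.
\bibitem{AH14} O. Arizmendi and T. Hasebe, Classical and free infinite divisibility for Boolean stable laws, Proc. Amer. Math. Soc. 142 (2014), 1621--1632.
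\bibitem{AH16} O. Arizmendi and T. Hasebe, Classical scale mixtures of Boolean stable laws, Trans. Amer. Math. Soc. 368 (2016), 4873--4905.
\bibitem{AHK} O. Arizmendi, T. Hasebe and Y. Kitagawa, Free multiplicative convolution with an arbitrary measure on the real line, arXiv:2503.14992.
\bibitem{BN} S.~T. Belinschi and A. Nica, On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution, Indiana Univ. Math. J. 57 (2008), 1679--1713.
\bibitem{BV92} H. Bercovici and D. Voiculescu, L\'evy--Hin\v cin type theorems for multiplicative and additive free convolution, Pacific J. Math. 153 (1992), 217--248.
\bibitem{BV93} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, Indiana Univ. Math. J. 42 (1993), 733--773.
\bibitem{BCR} C. Berg, J.~P.~R. Christensen and P. Ressel, \emph{Harmonic Analysis on Semigroups}, Springer, 1984.
\bibitem{BS} R. Bhatia and T. Sano, Loewner matrices and operator convexity, Math. Ann. 344 (2009), 703--716.
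\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge Univ. Press, 1987.
\bibitem{Don} W.~F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\bibitem{Has} T. Hasebe, Free infinite divisibility for beta distributions and related ones, Electron. J. Probab. 19 (2014), no. 81.
\bibitem{Horn} R.~A. Horn, Schlicht mappings and infinitely divisible kernels, Pacific J. Math. 38 (1971), 423--430.
\bibitem{Hu} H.-W. Huang, Supports, regularity, and $\boxplus$-infinite divisibility for measures of the form $(\mu^{\boxplus p})^{\uplus q}$, arXiv:1209.5787.
\bibitem{New} C.~M. Newman, Fourier transforms with only real zeros, Proc. Amer. Math. Soc. 61 (1976), 245--251.
\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge Univ. Press, 2006.
\bibitem{SW} R. Speicher and R. Woroudi, Boolean convolution, in \emph{Free Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 267--279.
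\bibitem{Voi} D. Voiculescu, Multiplication of certain non-commuting random variables, J. Operator Theory 18 (1987), 223--235.
\bibitem{Yu} D. Yu, Higher-order Hankel obstructions to free infinite divisibility for beta distributions, arXiv:2607.17630.
\end{thebibliography}

\end{document}
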